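\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\Af{\mathbb A_{\rm f}}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\Sp{\mathrm{Sp}}\def\SO{\mathrm{SO}}
\def\Sym{\mathrm{Sym}}\def\Mat{\mathrm M}\def\diag{\mathrm{diag}}
\def\tr{\operatorname{tr}}\def\ord{\operatorname{ord}}
\def\bm{\mathbf m}\def\bn{\mathbf n}\def\be{\mathbf e}
\def\cA{\mathcal A}\def\cJ{\mathcal J}\def\cK{\mathcal K}\def\cM{\mathcal M}
\def\cN{\mathcal N}\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cX{\mathcal X}
\def\fc{\mathfrak c}\def\one{\mathbf 1}
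\def\JM{J^{\mathrm{cusp},M}_{\kappa,S,g}}\def\un{\xi^{\mathrm{un}}}

\begin{document}
\title{Jacobi forms of higher degree and elliptic newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the Maass subspace of Jacobi cusp forms of degree $g$ as a Hecke module, when the index is an even lattice of rank $n\equiv g\pmod 2$ whose discriminant group has at most $g$ generators. It has a basis of lifts of elliptic newforms, with levels and signs read off from the overlattices of the index. This extends the correspondences of Skoruppa--Zagier and Yamana to higher degree.
\end{abstract}
\maketitle

\section*{\bf Introduction}

Skoruppa and Zagier \cite{SZ} described Jacobi forms of degree one and scalar index in terms of elliptic newforms. Yamana \cite{Y1} found a counterpart for a matrix index of odd rank. For maximal index and even weight, he lifts certain newforms of square-free level bijectively to the eigenforms whose Fourier coefficients depend only on the determinant. Hecke operators for lattice index were studied by Ajouz \cite{Aj}, and Hayashida \cite{Ha} settled the root lattices $D_r$ of odd rank, confirming a conjecture of Mocanu. All these results concern degree one.

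In this paper we extend the correspondence to higher degree. The index need not be maximal, the weight may be odd, and newforms of all levels take part.

We fix positive integers $n,g,k$ and a positive definite even matrix $S$ of size $n$. We assume that $m=n+g$ is even and put $\kappa=k+m/2$. Let $L=\ZZ^n$, with quadratic form $Q(x)=S[x]/2$ and dual lattice $L^*$. The Fourier coefficients of a Jacobi form of degree $g$ and index $S$ are indexed by the half-integral matrices $B$ of size $m$ with upper left block $S/2$. The Maass space $\JM$ consists of the cusp forms of weight $\kappa$ whose coefficients depend only on the proper genus of $B$ relative to $L$ (Definition \ref{def:M}). For $g=1$ it is the whole space of cusp forms.

Let $s_p(L)$ be the dimension of the radical of the quadratic space $(L/pL,Q)$. Let $N_L$ be the largest integer $N$ such that the radical of $(L/NL,\,Q\bmod N)$ contains $(\ZZ/N\ZZ)^g$. If $s_p(L)=g$, the quotient of $L/pL$ by its radical has even dimension, and we put $\eta_p=1$ or $-1$ according as it is split or not. We write $\eta_L(N)=\prod_{p|N}\eta_p^{\ord_pN}$, and $W_N$ for the Fricke involution.

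\begin{maintheorem}[cf.\ Theorem \ref{thm:1}]
Let $k\geq2$, and suppose that $L^*/L$ is generated by $g$ elements. Then there is an isomorphism of Hecke modules
\[\JM\simeq\bigoplus_{L'\supset L}\ \bigoplus_{N|N_{L'}}\{f\in S^{\rm new}_{2k}(\Gamma_0(N))\;|\;f|W_N=(-1)^\kappa\eta_L(N)f\},\]
where $L'$ runs over the even overlattices of $L$.
\end{maintheorem}

The hypothesis is equivalent to $s_p(L)\le g$ for all $p$. It holds for every $S$ if $g\geq n$, and for every maximal $S$ if $g\geq2$. If $g=n$, then $N_L$ is the content of $Q$ and $\eta_L=1$. The case $g=n=1$ is the theorem of \cite{SZ}, which we use in the proof.

For arbitrary $S$ and $g$ we obtain the multiplicity of every newform that is a principal series at the primes with $s_p(L)>g$ (Theorem \ref{thm:2}). We do not evaluate the multiplicities of the remaining newforms. The formula above cannot hold for them in general, since by \cite{Y1} both Atkin--Lehner signs occur at $p$ when $S$ is maximal, $g=1$ and $s_p(L)=2$.

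Sections \ref{sec:4} and \ref{sec:5} are preparatory and reduce the problem to a local one. We need the lifting of Ikeda \cite{Ik2} and Ikeda--Yamana \cite{IY}, and as \cite{IY} excludes supercuspidal components, we include a construction. We glue representations of parabolic subgroups in the manner of Kazhdan \cite{Kaz}, and test modularity on Fourier--Jacobi coefficients as in \cite{Ik2,IY}. The description of the image has antecedents in Piatetski-Shapiro \cite{PS} and Heim \cite{He} in degree two, and in Kohnen--Kojima \cite{KK} and Yamana \cite{Y2} in level one.

The main point is the theory of local new vectors in \S\ref{sec:6} and \S\ref{sec:7}. An argument from coding theory \cite{NRS} shows that, modulo overlattices, a local Jacobi form is determined by its primitive coefficients. To produce a new vector we prescribe only these coefficients. The theorem of \cite{SZ} controls the action of one root subgroup on them, and this turns out to determine the relevant matrix coefficients on all of $\Sp_g(\ZZ_p)$.

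\section*{\bf Notation}

Put $\be(z)=e^{2\pi\sqrt{-1}z}$, $\epsilon=(-1)^{m/2}$ and $B[a]={}^taBa$. For $B$ of size $m$ put $D_B=\det(2B)$. Let $\psi$ be the character of $\Af$, or of $\QQ_p\subset\Af$, with $\psi(x)=\be(-x)$ on $\QQ\subset\Af$. Let $\chi_d$ be the quadratic character attached to $\sqrt d$. A half-integral matrix $B$ over $\ZZ_p$ is called unimodular if $\det(2B)$ is a unit.

In $\Sp_m\subset\GL_{2m}$ we put $\bm(a)=\diag[a,{}^ta^{-1}]$ and $\bn(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. These elements generate the Siegel parabolic subgroup $P$. Its unipotent radical is $\cN$, with opposite $\bar\cN$. Let $\SL_2^{(i)}$ be the copy of $\SL_2$ in the $i$-th coordinate. For $r<m$ put $A_r=\left\{\left(\begin{smallmatrix}1_r&*\\0&*\end{smallmatrix}\right)\right\}\subset\GL_m$ and $A_r^1=A_r\cap\SL_m$. The Jacobi group $G_r=\Sp_{m-r}\ltimes H_r$, where $H_r$ is a Heisenberg group, is generated by $\cN$, $\bm(A_r)$ and $\SL_2^{(m)}$.

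For a non-degenerate symmetric matrix $C$ of size $r$, let $\cX_C$ be the set of non-degenerate symmetric matrices of size $m$ with upper left block $C$. We use the coordinates
\[B=(x,t)=(C\oplus t)\left[\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\right],\qquad x\in\Mat_{r,m-r},\quad t\in\Sym_{m-r}.\]
The positive definite rational elements form $\cX_C^+$. We put $\cX=\cX_{S/2}$. If $r=m-1$, then $D_B=\Delta_Ct$ with $\Delta_C=2^m\det C$, and the restriction $\xi_C$ of a function $\xi$ to $\cX_C$ is called a \emph{slice}. Slices of Fourier series are defined in the same way.

\section{\bf Preliminaries on Jacobi forms}

A Jacobi cusp form of degree $g$, weight $\kappa$ and index $S$ (see \cite{Z}) can be viewed as a holomorphic function
\[\phi(Z)=\sum_{B\in\cX^+}c_\phi(B)\be(\tr BZ)\]
on the Siegel upper half-space of degree $m$ with $\phi|_\kappa\gamma=\phi$ for $\gamma\in G_n(\ZZ)$. The cusp forms for all congruence subgroups form an admissible unitary representation $\cA$ of $G_n(\Af)$, in which a rational $\gamma$ acts by $\phi|_\kappa\gamma^{-1}$. For $b\in\Sym_m(\Af)$ and $a\in A_n(\QQ)$ we have
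\begin{equation}\label{eq:act}
c_{\bn(b)\phi}(B)=\psi(\tr Bb)c_\phi(B),\qquad c_{\bm(a)\phi}(B)=(\det a)^{-\kappa}c_\phi(B[a]).
\end{equation}

\begin{definition}\label{def:M}
Two elements $B,B'\in\cX^+$ lie in the same proper genus relative to $L$ if $B'\in B[A_n^1(\ZZ_p)]$ for all $p$. The space $\JM$ consists of the cusp forms for $G_n(\ZZ)$ with $c_\phi(B)=c_\phi(B')$ for all such pairs.
\end{definition}

If $L'=\beta\ZZ^n$ is an even overlattice of $L$, then $\bm(\beta\oplus1_g)$ turns forms of index $S[\beta]$ into forms of index $S$ and respects the Maass spaces. We regard this map, and its local analogue, as an inclusion.

Put $\SO_B=\{h\in A_n^1\;|\;B[h]=B\}$. Let $\cM$ be the largest submodule of $\cA$ on which
\begin{equation}\label{eq:inv}
c_{\bm(h)\phi}(B)=c_\phi(B)\qquad(B\in\cX^+,\ h\in\SO_B(\Af)).
\end{equation}

\begin{lemma}\label{lem:M}
$\JM$ is the space of $G_n(\hat\ZZ)$-fixed vectors in $\cM$.
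\end{lemma}

\begin{proof}
Let $\phi\in\JM$. By the Iwasawa decomposition it suffices to check (\ref{eq:inv}) for $\bm(a)\phi$ with $a\in A_n(\QQ)$. By strong approximation $a^{-1}ha=\gamma u$ with $\gamma\in A^1_n(\QQ)$ and $u\in A_n^1(\hat\ZZ)$. Then $\bm(ha)\phi=\bm(a\gamma)\phi$ and $B[a\gamma u]=B[a]$, so (\ref{eq:act}) gives the claim.

Conversely, let $B'=B[u]$ with $u\in A_n^1(\hat\ZZ)$. By Hasse--Minkowski $B'=B[\gamma]$ with $\gamma\in A_n^1(\QQ)$. Apply (\ref{eq:inv}) to $\bm(\gamma)\phi$ and $h=u\gamma^{-1}$.
\end{proof}

Let $\omega_C$ be the Schr\"odinger--Weil representation of the metaplectic cover of $G_r(\QQ_p)$ on Schwartz functions of $x\in\Mat_{r,m-r}(\QQ_p)$. The element $\bn(u)$ of $\Sp_{m-r}$ acts by $\psi(\tr C[x]u)$. If $m-r=1$, an element $\tilde a$ above $\diag[a,a^{-1}]$ sends $\varphi(x)$ to $\gamma_C(\tilde a)|a|^{r/2}\varphi(ax)$. The characters $\gamma_C$ satisfy $\gamma_{C\oplus C'}=\gamma_C\gamma_{C'}$, $\gamma_d=\gamma_1\chi_d$ and $\gamma_1^2=\chi_{-1}$. Hence
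\begin{equation}\label{eq:gam}
\gamma_\epsilon\chi_{\Delta_C}\gamma_C=1\qquad\text{for $C$ of size }m-1.
\end{equation}

\section{\bf Modular forms of half-integral weight}

We refer to \cite{W1,W2} for the facts on the metaplectic group recalled here. Let $\tau$ be an irreducible unitary genuine representation of $\widetilde{\SL}_2(\QQ_p)$. Let $\Omega=\Omega(\tau)$ be the set of $t\in\QQ_p^\times$ for which $\tau$ has a Whittaker functional with character $\psi(t\,\cdot)$. These functionals are unique up to scalars. They realize $\tau$ on a space of locally constant functions on $\Omega$ containing $C_c^\infty(\Omega)$, with
\begin{equation}\label{eq:kir}
\tau(\bn(b))h(t)=\psi(tb)h(t),\qquad\tau(\tilde a)h(t)=\gamma_\epsilon(\tilde a)\nu(a)|a|h(ta^2).
\end{equation}
Here $\nu$ is any quasi-character with the value at $-1$ dictated by the central character. The completion of this \emph{Kirillov model} is $L^2(\Omega,w(t)dt)$ for a positive function $w$ with $w(ta^2)=|\nu(a)|^2w(t)$. Two models differ by a nowhere vanishing multiplier, so the choice is immaterial.

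Let $\tau^d$ be the composite of $\tau$ with conjugation by $\diag[d,1]$, realized on the functions $h(t/d)$. It satisfies (\ref{eq:kir}) with $\nu\chi_d$ in place of $\nu$. By (\ref{eq:kir}) its operators depend only on the square class of $d$. For $C$ of size $m-1$ we put
\[\tau_C=\tau^{1/\Delta_C}\otimes\omega_C.\]
This is an irreducible representation of $G_{m-1}(\QQ_p)$, spanned by the functions $h(D_B)\varphi(x)$ on $\cX_C$.

Let $I(\mu)$ be the normalized principal series induced from $\gamma_\epsilon\mu$, where $\mu$ is unitary or $\mu=\chi_d|\cdot|^{1/2}$. The Jacquet integrals embed it in the functions on $\QQ_p^\times$, with $\nu=\mu^{-1}$. In these models $I(\mu)^{d'}=I(\mu\chi_{d'})$.

Let $\cS$ be the space of cusp forms of weight $k+1/2$ and all levels. Let $\cS^\theta$ be the span of the unary theta series in it, which is zero for $k\ge2$.

\begin{proposition}[Waldspurger]\label{prop:W}
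The orthogonal complement of $\cS^\theta$ is a multiplicity-free sum of irreducible representations $\sigma=\otimes_p\sigma_p$. Each $\sigma$ is attached to a newform $f$ of weight $2k$ and trivial character. If $\pi$ is the representation generated by $f$, then $\sigma_p$ lies in a packet determined by $\pi_p$, and the following assertions hold.
\begin{enumerate}
\item The sets $\Omega(\tau)$ for $\tau$ in a packet partition $\QQ_p^\times$. Replacing $\tau$ by $\tau^d$, or $\epsilon$ by $\epsilon d$, twists $\pi_p$ by $\chi_d$.
\item The packet of a principal series $\pi(\mu,\mu^{-1})$ is $\{I(\mu)\}$. The packet of $\mathrm{St}\otimes\chi_d$ consists of the odd Weil representation with $\Omega=\epsilon d\QQ_p^{\times2}$ and the special representation, which is the unique irreducible submodule of $I(\chi_d|\cdot|^{1/2})$.
\item Given $f$ and a rational $d>0$, choose each $\sigma_p$ in its packet so that $d\in\Omega(\sigma_p)$. Then $\otimes_p\sigma_p$ occurs in $\cS$ if and only if $\pi\otimes\chi_{\epsilon d}$ has root number $1$.
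\end{enumerate}
\end{proposition}

By Deligne's theorem the characters $\mu$ in (2) are unitary. We take Kirillov models of the $\sigma_p$ with $\nu$ unitary, normalized as in \S\ref{sec:4} when $\pi_p$ is unramified. The $t$-th Fourier coefficient of $\otimes h_p\in\sigma$ is then $c_\sigma(t)\prod_ph_p(t)$ for constants $c_\sigma(t)$, taken to be zero unless $t\in\Omega(\sigma_p)$ for all $p$. Choosing finitely many $h_p$ with small support, we see that
\begin{equation}\label{eq:dense}
\{t\;|\;c_\sigma(t)\ne0\}\text{ is dense in }\textstyle\prod_{p\in\Sigma}\Omega(\sigma_p)\text{ for every finite set }\Sigma.
\end{equation}

Let $C$ be rational and positive definite of size $m-1$. By the theta decomposition, the space of Jacobi cusp forms of degree one, weight $\kappa$, index $2C$ and all levels is $\cS\otimes\omega_C$. It is therefore the direct sum of $\cS^\theta\otimes\omega_C$ and the images of the equivariant injections
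\begin{equation}\label{eq:theta}
\otimes_p\sigma_{p,C}\ni\zeta\longmapsto\sum_{B\in\cX_C^+}c_\sigma(D_B)\zeta(B)\be(\tr BZ).
\end{equation}

\begin{proposition}[Skoruppa--Zagier \cite{SZ}]\label{prop:SZ}
Let $f$ be a newform of weight $2k$ and level $N$. Its eigenspace in the Jacobi cusp forms of weight $k+1$ and scalar index $M$ has dimension $\#\{d\ge1\;|\;d^2N\text{ divides }M\}$ if $f$ has root number $-1$, and is zero otherwise.
\end{proposition}

\section{\bf Statement of the main theorems}

Let $J^\theta$ be the subspace of $\JM$ consisting of the forms all of whose slices lie in $\cS^\theta\otimes\omega_C$. It is zero for $k\geq2$.

For a newform $f$ of weight $2k$ and level $N$, write $c_f(p)=p^{k-1/2}(\alpha_p+\alpha_p^{-1})$ when $p\nmid N$. A Jacobi Hecke eigenform is said to be \emph{attached to} $f$ if for almost all $p$ its Satake parameters are
\[(\alpha_pp^{(g+1)/2-i})^{\pm1}\qquad(1\le i\le g).\]
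The isomorphism of Hecke modules in the introduction is meant in this sense. The normalized Siegel series $\tilde F_p$ is recalled in \S\ref{sec:4}, and the function $l_p$ is defined in \S\ref{sec:7}.

\begin{theorem}\label{thm:1}
Suppose that $s_p(L)\le g$ for all $p$. Let $L'$ be an even overlattice of $L$ with Gram matrix $S'$, let $N|N_{L'}$, and let $f\in S_{2k}(\Gamma_0(N))$ be a normalized newform with $f|W_N=(-1)^\kappa\eta_L(N)f$. Then there is a $\sigma$ attached to $f$ such that
\[\Phi_{L',f}(Z)=\sum_{B\in\cX^+_{S'/2}}c_\sigma(D_B)\prod_{p\nmid N}\tilde F_p(B;\alpha_p)\prod_{p|N}l_p(B)\,\be(\tr BZ)\]
is a Hecke eigenform in $\JM$ attached to $f$. Moreover, the forms $\Phi_{L',f}$ are a basis of a complement of $J^\theta$ in $\JM$.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $S$ be arbitrary. Let $f\in S_{2k}(\Gamma_0(N))$ be a newform which is a principal series at each prime with $s_p(L)>g$. Write $N=N_1N_2^2$, where $N_2^2$ is the part of $N$ at these primes. No eigenform in $\JM$ is attached to $f$ unless $N_1|N_L$ and $f|W_N=(-1)^\kappa\eta_L(N_1)f$. If these conditions hold, the dimension of the eigenspace is the number of even overlattices $L'$ such that $N_1|N_{L'}$ and $L'/L$ is generated by $g$ elements and contains $(\ZZ/N_2\ZZ)^g$.
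\end{theorem}

\section{\bf The local lifting}\label{sec:4}

In this section all groups are taken over $\QQ_p$. We fix a Kirillov model of $\tau$.

\begin{proposition}\label{prop:Pi}
There is a unitary representation $\Pi$ of $\Sp_m$ on $L^2(\{B\;|\;D_B\in\Omega\},w(D_B)dB)$ such that
\begin{equation}\label{eq:P}
\Pi(\bn(b)\bm(a))\xi(B)=\psi(\tr Bb)\nu(\det a)|\det a|^{(m+1)/2}\xi(B[a]),
\end{equation}
and such that $G_{m-1}$ acts on the slices $\xi_C$ by $\tau_C$.
\end{proposition}

\begin{proof}
The two prescriptions are unitary, and they agree on $P\cap G_{m-1}$ by (\ref{eq:gam}). For $a\in\GL_{m-1}$ the operator $\bm(a\oplus1)$ carries the slice at $C[a]$ to the slice at $C$ by the substitution $x\mapsto a^{-1}x$, up to a scalar. It therefore commutes with $\SL_2^{(m)}$. We obtain compatible actions of the parabolic subgroups $P$ and $\GL_{m-1}\ltimes G_{m-1}$. Conjugation by permutation matrices now defines an action of each $\SL_2^{(i)}$.

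Suppose that these actions commute. Then $\SL_2^m\rtimes\mathfrak S_m$ acts, and with it the normalizer of the diagonal torus. By a theorem of Tits \cite[II.1.7]{Se}, a group with a $BN$-pair is the sum of $N$ and the standard parabolic subgroups of semisimple rank one, amalgamated along their intersections. Hence $\Sp_m$ acts. The action is continuous on $P$ and on the conjugate $\bar\cN$ of $\cN$, so it is continuous.

It remains to show that $\SL_2^{(m)}$ and $\SL_2^{(m-1)}$ commute. Fix the upper left block $C'$ of size $m-2$. On $\cX_{C'}$ each of the two groups acts by $\omega_{C'}$ on its own column of $x$, tensored with the action on functions of $t\in\Sym_2$ built from some $\tau^d$. We may thus assume that $m=2$ and, after rescaling, that the variable of $\tau$ is $\det B$. What follows is the theta lift to $\SO(3,2)$ (cf.\ \cite{PS}).

For a Schwartz function $\varphi:\Mat_2\to\tau\otimes\omega_1$ and $B=\left(\begin{smallmatrix}a&r\\r&b\end{smallmatrix}\right)$ with $a\ne0$, put
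\begin{align*}
\xi_\varphi(B)&=|a|\int_{\SL_2}\big[(\tau\otimes\omega_1)(\gamma)\varphi(\diag[a,1]\gamma)\big](\det B,r)\,d\gamma\\
&=\int_{\bn(\QQ_p)\backslash\SL_2}\Big[(\tau\otimes\omega_1)(\gamma)\int_{\QQ_p}\varphi\big(\left(\begin{smallmatrix}a&z\\0&1\end{smallmatrix}\right)\gamma\big)\psi(bz)\,dz\Big](\det B,r)\,d\gamma.
\end{align*}
By the first line, left translation of $\varphi$ by $\SL_2$ acts on the slice at $a$ through $\tau^{1/a}\otimes\omega_{1/a}$. This is $\tau_a$ in the variable $x=r/a$.

Let $\varphi^\sharp$ be the symplectic Fourier transform of $\varphi$ in the first row, with kernel $\psi(az'-za')$. By the second line, $\xi_{\varphi^\sharp}$ is $\xi_\varphi$ with $a$ and $b$ interchanged. The conjugate of left translation by $\sharp$ is the Weil representation of the quadratic space $(\Mat_2,\pm\det)$, and this commutes with left translation. So the two groups commute on the square-integrable $\xi_\varphi$. These are dense: taking $\varphi$ supported near the matrices $\diag[a,1]$ gives all functions $f(a)\zeta(\det B,r)$ with $f\in C_c^\infty(\QQ_p^\times)$ and $\zeta\in\tau\otimes\omega_1$.
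\end{proof}

Let $\cK(\tau)$ be the space of smooth vectors of $\Pi$. By (\ref{eq:P}) they are locally constant functions of bounded support on the non-degenerate matrices. Nearby slices of a smooth vector are translates of each other, so $\xi\mapsto\xi_C$ is a $G_{m-1}$-map to $\tau_C$ for \emph{every} $C$. Likewise the restrictions to $\cX$ form a unitary $G_n$-module $\cK(S,\tau)$. We put
\[\cJ(L,\tau)=\cK(S,\tau)^{G_n(\ZZ_p)}.\]

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item $\cK(\tau)$ contains $C_c^\infty(\{B\;|\;D_B\in\Omega\})$.
\item If $\nu$ is unitary, each $\xi\in\cK(\tau)$ is $O(|D_B|^{-A})$ for some $A$.
\item If $\Omega=\QQ_p^\times$, the elements of a non-zero submodule of $\cK(S,\tau)$ have no common zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such a function has finitely many non-zero slices up to translation, so it is smooth under $P$ and $\SL_2^{(m)}$. The same holds for its $\GL_m$-translates, and finitely many conjugates of $\bar\cN\cap\SL_2^{(m)}$ span $\bar\cN$.

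(2) We have $B+b=B[(1+B^{-1}b)^{1/2}]$ for small $b$. Hence there is an $r$ such that $\xi$ is constant on $B+p^rD_B\Sym_m(\ZZ_p)$ for all $B$ in its support. Now use $\xi\in L^2$.

(3) The complement of the set of common zeros is stable under $A_n$. If it contains $C\oplus t$, it contains every $C\oplus t'$, because $\tau_C$ is irreducible. So the diagonal entries of $S/2\oplus\diag[t_1,\dots,t_g]$ can be changed one at a time.
\end{proof}

Let $I_m(\mu)$ be the representation of $\Sp_m$ obtained by normalized induction from the character $\mu\circ\det$ of $P$. Let $w_r$ be the product of the Weyl elements of $\SL_2^{(1)},\dots,\SL_2^{(r)}$. For $F\in I_m(\mu)$ put
\[\xi_F(B)=\int_{\Sym_m}F(w_m\bn(b))\psi(-\tr Bb)\,db.\]
Such integrals stabilize over large lattices and are entire in $\mu$ \cite{Kar}. The following computation goes back to \cite{Ik1}.

\begin{lemma}\label{lem:ps}
\begin{enumerate}
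\item The map $F\mapsto\xi_F$ satisfies (\ref{eq:P}) with $\nu=\mu^{-1}$, and each $F\mapsto(\xi_F)_C$ is a $G_{m-1}$-map to $I(\mu)_C$.
\item Let $\mu$ be unitary of conductor $p^j$, and let $\tau=I(\mu)$. Then $\Pi$ is the completion of $I_m(\mu)$. The dimension of $\cJ(L,\tau)$ is the number of even overlattices $L'$ of $L_p$ such that $L'/L_p$ is generated by $g$ elements and contains $(\ZZ/p^j\ZZ)^g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Formula (\ref{eq:P}) is a change of variables. For $C$ of size $r$, let $I(C,\mu)$ be the space of smooth functions on $G_r$ which transform on the left under $\bn(b)\bm(1_r\oplus a)$ by $\psi(\tr(C\oplus0)b)\mu(\det a)|\det a|^{(m+1)/2}$. It contains
\[F_C(\gamma)=\int_{\Sym_r}F(w_r\bn(b_1\oplus0)\gamma)\psi(-\tr Cb_1)\,db_1,\]
and $\xi_F|_{\cX_C}$ is obtained from $F_C$ by Fourier transformation in the remaining entries of $b$.

Let $r=m-1$. By (\ref{eq:gam}) and the Stone--von Neumann theorem, $F'\otimes\varphi\mapsto F'(\gamma)\,\omega_C(\gamma)\varphi(0)$ identifies $I(\mu\chi_{\Delta_C})\otimes\omega_C$ with $I(C,\mu)$. The remaining integration is Fourier inversion for $\varphi$ and the Jacquet integral for $F'$. This proves (1) in the range of absolute convergence, and hence in general.

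For unitary $\mu$ the map $F\mapsto\xi_F$ is the $L^2$-Fourier transform, so (1) identifies $\Pi$. The sections with compact support in the open orbit $P\backslash Pw_nG_n$ map onto $I(S/2,\mu)$. Hence $\cK(S,\tau)$ and $I(S/2,\mu)$ have the same completion.

A $G_n(\ZZ_p)$-fixed vector in the latter is given by its values at $\bm\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, with $x\in(\QQ_p^n/L_p)^g$ taken modulo $\GL_g(\ZZ_p)$. These orbits correspond to the lattices $L'=L_p+x\ZZ_p^g$. An orbit supports a fixed vector exactly when $L'$ is even and $\mu\circ\det$ is trivial on the stabilizer of $x$. If $p^i$ is the least of the $g$ elementary divisors of $L'/L_p$, the determinants of the stabilizer are the units congruent to $1$ modulo $p^i$. This gives (2).
\end{proof}

Let $\mu$ be unramified with $\mu(p)=\alpha$, and let $F$ be spherical with $F(1)=1$. Then $\xi_F(B)$ is the Siegel series at $X=\alpha p^{-(m+1)/2}$. It vanishes unless $B$ is half-integral, and in that case (see \cite{Ik2})
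\begin{equation}\label{eq:sieg}
\xi_F(B)=\frac{(1-X)\prod_{j=1}^{m/2}(1-p^{2j}X^2)}{1-\chi_{\epsilon D_B}(p)p^{m/2}X}\,\alpha^{\mathfrak f}\,\tilde F_p(B;\alpha).
\end{equation}
Here $\chi_{\epsilon D_B}(p)=0$ if the character is ramified, and $2\mathfrak f$ is $\ord_pD_B$ minus its conductor exponent. One has $\tilde F_p=1$ if $\mathfrak f=0$. For $|\alpha|=1$ one has $|\tilde F_p(B;\alpha)|\le|D_B|_p^{-A}$, with $A$ depending only on $m$.

For $|\alpha|=1$ the factor in front of $\tilde F_p$ is a nowhere vanishing function of $D_B$, and we divide the Kirillov model by it. The spherical vector of $\cK(\tau)$ becomes $\xi_p^0=\tilde F_p(\,\cdot\,;\alpha)$. For odd $p$, its slices at unimodular $C$ are $h_p^0(D_B)\one_{\ZZ_p^{m-1}}(x)$, where $h_p^0\in\tau$ is spherical and $h_p^0(t)=1$ for $\ord_pt\in\{0,1\}$. Restricted tensor products are taken with respect to these vectors.

\section{\bf Reduction to a local problem}\label{sec:5}

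For $\xi\in\otimes_p\cK(S,\sigma_p)$ we put
\[\Phi_\xi(Z)=\sum_{B\in\cX^+}c_\sigma(D_B)\xi(B)\be(\tr BZ).\]

\begin{lemma}\label{lem:lift}
The map $\xi\mapsto\Phi_\xi$ is a $G_n(\Af)$-embedding of $\bigoplus_\sigma\otimes_p\cK(S,\sigma_p)$ into $\cM$.
\end{lemma}

\begin{proof}
Extend $\xi$ to $\otimes_p\cK(\sigma_p)$, and let $F_\xi$ be the same series taken over all positive definite $B$. By (\ref{eq:kir}) we have $|c_\sigma(ta^2)|=a^{k-1/2}|c_\sigma(t)|$ for rational $a>0$. For square-free integers $t$, the $c_\sigma(t)$ are Fourier coefficients of one fixed cusp form. Together with Lemma \ref{lem:K} (2) and the bound for $\tilde F_p$, this shows that the coefficients of $F_\xi$ are supported on a lattice and grow polynomially. So $F_\xi$ converges.

The map $\xi\mapsto F_\xi$ is equivariant for $\cN(\QQ)$ and $\bm(\SL_m(\QQ))$ by (\ref{eq:P}), and for $\SL_2^{(m)}(\QQ)$ by (\ref{eq:theta}). These groups generate $\Sp_m(\QQ)$, so $F_\xi$ is a Siegel cusp form. Its Fourier--Jacobi coefficient $\Phi_\xi$ depends equivariantly on $\xi$ and satisfies (\ref{eq:inv}).

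By weak approximation and Lemma \ref{lem:K} (3), a non-zero submodule of $\otimes_p\cK(S,\sigma_p)$ contains an element with a non-zero slice at some rational $C>0$. The injectivity follows, since the maps (\ref{eq:theta}) are injective with independent images.
\end{proof}

In particular $\cK(S,\sigma_p)$ is admissible, hence semisimple.

\begin{lemma}\label{lem:rel}
Let $g\ge2$ and $p\nmid2\det S$. Let $B_0=C_0\oplus t_0\in\cX^+$ be unimodular at $p$, with $C_0$ of size $m-1$. Let $\Lambda$ be a linear combination of functions on $G_n(\QQ_p)$ of the form $c_{\gamma v}(B_0)$ with $v\in\cM$, or $(\gamma v)(B_0)$ with $v$ in some $\cK(S,\tau)$, where each $v$ is fixed by $G_n(\ZZ_p)$. If $\Lambda$ vanishes on $\SL_2^{(m)}(\QQ_p)$, then $\Lambda=0$.
\end{lemma}

\begin{proof}
Write $W_B$ for the $B$-th coefficient, or for evaluation at $B$. For $a\in A_n(\QQ_p)$, the number $W_B(\bm(a)v)$ depends only on the lattice $M=a\ZZ_p^m$ in the quadratic space $B$. It is invariant under $\SO_B(\QQ_p)$, and it vanishes unless $M$ is integral.

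Let $T_i$ be the Hecke operator of $\diag[p,p^{-1}]$ in $\SL_2^{(i)}$, and let $E$ be the average over $H_{m-2}(\ZZ_p)$. We first prove a symmetry like that of \cite{He}, namely
\begin{equation}\label{eq:sym}
v':=E(T_m-T_{m-1})v=0.
\end{equation}
Let $d_i$ multiply the $i$-th basis vector $e_i$ by $p$. If $B_{ii}\in\ZZ_p$, then
\begin{equation}\label{eq:T}
W_B(T_iv)=p^2W_B(\bm(d_i)v)+(p\one_{p\ZZ_p}(B_{ii})-1)W_B(v)+W_B(\bm(d_i^{-1})v).
\end{equation}
The same holds for $W_B\circ\bm(a)$, with $B[a]$ in place of $B$.

The vector $v'$ is fixed by $H_{m-2}(\ZZ_p)$ and by both groups $\SL_2(\ZZ_p)$. So $W_B(v')=0$ unless all entries of $B$ except possibly $B_{m-1,m}$ are integral. Suppose that only $B_{m-1,m}$ is not integral. Then only the first term of (\ref{eq:T}) can survive, and it is not affected by $E$. It vanishes unless $pB_{m-1,m}$ is a unit. In that case $\langle e_{m-1},pe_m\rangle$ and $\langle pe_{m-1},e_m\rangle$ are unimodular hyperbolic planes, and they have the same orthogonal complement in $d_m\ZZ_p^m$ and $d_{m-1}\ZZ_p^m$. By Witt cancellation the latter lattices are conjugate under $\SO_B(\QQ_p)$, so again $W_B(v')=0$.

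Thus $v'$ is fixed by $\cN(\ZZ_p)$, and hence by $\Sp_2(\ZZ_p)$ in the last two coordinates. The interchange of these coordinates sends $v'$ to $-v'$. This proves (\ref{eq:sym}).

Now view $\Lambda$ as a function of lattices. Let $M',M''\supset L_p$ have index $p$ in an integral lattice $M$. By (\ref{eq:sym}) and (\ref{eq:T}), $\Lambda(M')-\Lambda(M'')$ is a linear combination of the values of $\Lambda$ at lattices containing $M$.

Every integral lattice is conjugate to a sublattice $M'$ of the maximal lattice $\ZZ_p^m$. We show $\Lambda(M')=0$ by induction on its index. Put $L_1=\langle e_1,\dots,e_{m-1}\rangle$. If $M'\supset L_1$, the hypothesis applies. Otherwise choose $x\in L_1\setminus M'$ with $px\in M'$. Put $M=M'+\ZZ_px$, and let $M''\supset M\cap L_1$ have index $p$ in $M$. Then $\Lambda(M')=\Lambda(M'')$ by induction, and $M''\cap L_1\supsetneq M'\cap L_1$. After finitely many steps we reach a lattice containing $L_1$.
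\end{proof}

\begin{proposition}\label{prop:glob}
The map $\xi\mapsto\Phi_\xi$ identifies $\bigoplus_\sigma\otimes_p\cJ(L,\sigma_p)$ with a complement of $J^\theta$ in $\JM$.
\end{proposition}

\begin{proof}
For $g=1$ this is (\ref{eq:theta}), so let $g\geq2$. Let $V=\otimes V_p$ be an irreducible submodule of $\cM$ having a slice not in $\cS^\theta\otimes\omega_C$. By Lemmas \ref{lem:M} and \ref{lem:lift}, it suffices to show that $V$ contains a non-zero $\Phi_\xi$.

A cusp form outside $\cS^\theta$ has non-zero coefficients in infinitely many square classes \cite{Vi}. After a rational translation we therefore find $\phi\in V$ and $B_0=S/2\oplus\diag[t_1,\dots,t_g]=C_0\oplus t_g$ such that $c_\phi(B_0)\ne0$, and such that the theta series in $\phi_{C_0}$ do not involve the square class of $t_g$. Let $\sigma^1,\dots,\sigma^r$ be the other representations occurring in $\phi_{C_0}$. One of them, say $\sigma$, has $c_\sigma(D_{B_0})\neq0$. Let $\Sigma$ be a finite set of primes containing the divisors of $2\det S$, outside which $B_0$ is unimodular and $\phi$ and the $\sigma^i$ are unramified.

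\emph{The primes outside $\Sigma$.} Let $\xi^0_{p,i}$ be the spherical vector for $\sigma_p^i$. By (\ref{eq:theta}), the function $c_{\gamma\phi}(B_0)$ agrees on $\SL_2^{(m)}(\QQ_p)$ with a linear combination of the functions $(\gamma\xi^0_{p,i})(B_0)$. By Lemma \ref{lem:rel} they agree on $G_n(\QQ_p)$. Hence $V_p$ is a subquotient, and so a submodule, of some $\cK(S,\sigma_p^i)$.

On such a module of functions, a functional with character $\psi(\tr B\,\cdot)$ is a multiple of evaluation at $B$. Indeed, a function vanishing at $B$ vanishes near $B$, so it is killed by a twisted average over a large lattice in $\cN$. Using Lemma \ref{lem:K} (3), we can thus define $R_v(B)$ by
\[c_{v\otimes\xi}(B)=R_v(B)\xi(B)\qquad(v\in\otimes_{p\in\Sigma}V_p,\ \xi\in\otimes_{p\notin\Sigma}V_p).\]
In particular the slice of $v\otimes\xi$ at $C$ depends only on $v$ and $\xi_C$. So all representations $\sigma'$ occurring in slices of $V$ have the same component at each $p\notin\Sigma$, namely $\sigma_p$.

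If $\sigma'\ne\sigma$, then $c_{\sigma'}$ vanishes on $D_{B_0}\QQ_\Sigma^{\times2}$ by Proposition \ref{prop:W} (1). Schur's lemma now gives, for each $C$,
\begin{equation}\label{eq:R}
R_v(B)=c_\sigma(D_B)\zeta_{v,C}(B)\qquad(B\in\cX_C^+,\ D_B\in D_{B_0}\QQ_\Sigma^{\times2}),
\end{equation}
where $v\mapsto\zeta_{v,C}\in\otimes_{p\in\Sigma}\sigma_{p,C}$ is equivariant. We also have
\begin{equation}\label{eq:R2}
R_v(B[\gamma])=R_{\bm(h\gamma)v}(B)\qquad(\gamma\in A_n^1(\QQ),\ h\in\SO_B(\QQ_\Sigma)).
\end{equation}

\emph{The primes in $\Sigma$.} Write $\phi=v\otimes\xi^0$. Let $\mathcal U\subset A_n(\ZZ_\Sigma)$ be a principal congruence subgroup, of level $\mathfrak n$, which fixes $v$ and on which $\nu\circ\det=1$. Let $Y$ be the group of positive rationals in $(1+\mathfrak n\ZZ_\Sigma)^2$. For $y\in Y^g$ put $B(y)=S/2\oplus\diag[t_1y_1,\dots,t_gy_g]$. By (\ref{eq:R}) and (\ref{eq:dense}) there is a unique function $\lambda$ with
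\[R_v(B(y))=\lambda(y_1,\dots,y_{g-1})\,c_\sigma(D_{B(y)}).\]

We claim that $\lambda$ is constant. Fix $i<g$ and the $y_j$ with $j\ne i,g$. Consider the fields $E=\QQ(\sqrt{-t_it_gy_iy_g})$ for which $c_\sigma(D_{B(y)})\neq0$. This set of fields does not depend on $y_i$, since only the product $y_iy_g$ matters. If $z\in Y$ is a norm from $E$, then the change $(y_i,y_g)\mapsto(zy_i,y_g/z)$ of $B(y)$ is effected both by an element of $A_n^1(\QQ)$ and by an element of $\mathcal U$ of determinant one. By (\ref{eq:R2}), $\lambda$ is invariant under $y_i\mapsto zy_i$.

Now let $z\in Y$ be arbitrary, and fix one such field $E$. By (\ref{eq:dense}) there is another, $E'$, which splits at the primes where $z$ is not a local norm from $E$; these primes lie outside $\Sigma$. The quaternary equation $\mathrm N_E(u)=z\mathrm N_{E'}(u')$ then has non-trivial solutions everywhere locally. By Hasse--Minkowski and weak approximation it has a rational solution with $u'$ close to $1$ at $\Sigma$. Both norms lie in $Y$, and the claim follows.

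Let $\mathcal O\subset\cX(\QQ_\Sigma)$ be the orbit of $B_0$ under the upper triangular part of $\mathcal U$. It is compact and open. Its points in $\cX^+$ have the form $B(y)[u]$ with $u\in\mathcal U$ rational and unipotent. So $R_v(B)=\lambda c_\sigma(D_B)$ at these points, and $\lambda\neq0$. Integrating $\bn(b)\phi$ against a suitable Schwartz function of $b\in\Sym_m(\QQ_\Sigma)$ multiplies $c_\phi(B)$ by $\one_{\mathcal O}(B)$. Hence $V$ contains $\Phi_\xi$ for $\xi=\one_{\mathcal O}\otimes\xi^0$.
\end{proof}

\section{\bf The space $\cJ(L,\tau)$}\label{sec:6}

Until the proof of the main theorems we work over $\ZZ_p$ and write $L$ for $L_p$. Let $\tau=\sigma_p$ for some $\sigma$, and let $p^{\fc}$ be the conductor of $\pi_p$. Put $\Xi=L^*/L$, $\ell=\dim\Xi/p\Xi$ and $e=\ord_pN_L$.

We assume that $s_p(L)\le g$. This is equivalent to $\ell\le g$. Indeed $\ell=s_p(L)$ for odd $p$, while for $p=2$ we have $\ell-s_2(L)\in\{0,1\}$ and $\ell\equiv n\equiv g\pmod2$. Write $L=U\oplus L_0$, where $U$ is unimodular and $L_0$ has rank $\ell$ and Gram matrix $S_0\equiv0\pmod p$. If $\ell<g$, then $e=0$. If $\ell=g$, then $Q(L_0)$ generates $p^e\ZZ_p$.

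By the Stone--von Neumann theorem $\cK(S,\tau)=\Pi'\otimes\omega_{S/2}$, where $\Pi'$ is a unitary representation of $\widetilde{\Sp}_g$ on functions of $t$. Let $K$ be the inverse image of $\Sp_g(\ZZ_p)$. Let $P_K$ and $\bar\cN_K$ be its Siegel parabolic and lower unipotent subgroups. The $H_n(\ZZ_p)$-fixed vectors of $\omega_{S/2}$ form the finite Weil representation $\rho_L$ of $K$ on functions on $\Xi^g$. Thus
\[\cJ(L,\tau)=(\Pi'\otimes\rho_L)^K=\mathrm{Hom}_K(\rho_L^\vee,\Pi').\]
We call $x\in\Xi^g$ \emph{primitive} if its entries generate $\Xi$, and a half-integral $B=(x,t)$ primitive if $x$ is. For an even overlattice $L'\ne L$, the elements of $\rho_{L'}\subset\rho_L$ vanish at primitive $x$.

\begin{lemma}\label{lem:old}
A submodule of $\rho_L$ whose elements vanish at all primitive $x$ is contained in $\sum_{L'\supsetneq L}\rho_{L'}$.
\end{lemma}

\begin{proof}
We first describe $\mathrm{End}_K(\rho_L)$, following the argument of \cite{NRS}. The module $\mathrm{End}(\rho_L)$ is the Weil representation on functions on $(\Xi\oplus\Xi^-)^g$, where $\Xi^-=(\Xi,-Q)$. Its $P_K$-invariants are spanned by the functions $\one_{I^g}$ for isotropic subgroups $I$. We claim that the $K$-average of $\one_{I^g}$ is a combination of those with $I=I^\perp$, which are themselves $K$-invariant.

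Let $I\neq I^\perp$. The last Weyl element sends $\one_{I^g}$ to $|I^\perp/I|^{-1/2}\sum_{y\in I^\perp/I}\one_{I^{g-1}\times(y+I)}$. Average this over $P_K$. The terms with $Q(y)\ne0$ disappear. Each other $y\ne0$ gives a positive multiple of $\one_{(I+\ZZ y)^g}-\one_{(I+p\ZZ y)^g}$. The result is $a\one_{I^g}$, with $a\le|I^\perp/I|^{-1/2}<1$, plus terms with larger subgroups. It has the same $K$-average as $\one_{I^g}$, so the claim follows by descending induction on $|I|$.

A subgroup $I=I^\perp$ either is the graph of an element of $\mathrm O(\Xi)$ or meets $\Xi\oplus0$ in some $L'/L\neq0$. In the second case the operator with kernel $\one_{I^g}$ has image in $\rho_{L'}$. So the orthogonal projection onto the given submodule is $\sum_{u\in\mathrm O(\Xi)}a_uu$ plus an operator with image in $\sum\rho_{L'}$. Primitive $x$ exist, and $\mathrm O(\Xi)$ acts freely on them. Evaluating the kernel at $(ux,x)$ for such an $x$ gives $a_u=0$.
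\end{proof}

Let $r(L)$ be the dimension of the space of restrictions of $\cJ(L,\tau)$ to the primitive matrices.

\begin{proposition}\label{prop:old}
For each even $L'\supset L$, choose $r(L')$ elements of $\cJ(L',\tau)$ with independent restrictions to the primitive matrices for $L'$. Together they form a basis of $\cJ(L,\tau)$.
\end{proposition}

\begin{proof}
Suppose that $\xi\in\cJ(L,\tau)$ vanishes on primitive matrices. Lemma \ref{lem:old}, applied to the span of the functions $\xi(\cdot,t)$, gives $\xi\in\sum_{L'\supsetneq L}\cJ(L',\tau)$. By induction the chosen elements span.

Consider a relation $\sum\xi_{L'}=0$, where $\xi_{L'}$ is a combination of the elements chosen for $L'$. Take $L'$ minimal with $\xi_{L'}\ne0$. Then $\xi_{L'}(x,t)\ne0$ for some $x$ generating $L'^*/L'$. The subgroup $L'^*/L$ of $\Xi$ has $g$ generators, so we can change $x$ modulo $L'$ to make it generate $L'^*/L$. Now $\xi_{L''}(x,t)\ne0$ forces $L'^*\subset L''^*$, hence $L''=L'$ by minimality. This is a contradiction.
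\end{proof}

The next lemma is the local content of Proposition \ref{prop:SZ}.

\begin{lemma}\label{lem:SZ}
Let $g=1$ and $L=U_1\oplus(2u)$ with $U_1$ even unimodular.
\begin{enumerate}
\item If $\cJ(L,\tau)\neq0$, then $\fc\le\ord_pu$.
\item If $1\le\fc\le\ord_pu$ and $-\det U_1\in\Omega(\tau)$, then $r(L)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The representation $\rho_{U_1}$ is trivial. So we may remove $U_1$, replacing $\tau$ by $\tau^{\det U_1}$ and $\epsilon$ by $-1$. This twists $\pi_p$ by an unramified character. The assertions then depend on $u$ only through $e=\ord_pu$, because conjugation by $\diag[d,1]$ preserves $\SL_2(\ZZ_p)$ when $d$ is a unit. Replacing $\sigma$ by $\sigma^d$ for a suitable rational $d>0$, we may assume that $\sigma_p=\tau$ and that $-1\in\Omega(\sigma_q)$ for all $q\ne p$. Let $p^\fc N'$ be the level of $f$.

(2) Apply Proposition \ref{prop:W} (3) with $-d$ a square at the primes dividing the level. It shows that $f$ has root number $-1$. By Proposition \ref{prop:SZ}, its multiplicity in index $p^eN'$ exceeds that in index $p^{e-2}N'$, the latter being read as zero if $e=1$. By (\ref{eq:theta}) and Proposition \ref{prop:old}, some member $\tau'$ of the packet of $\pi_p$ has $r(L)>0$. For primitive $B$ the number $-D_B$ is a square in $\ZZ_p^\times$. So $-1\in\Omega(\tau')$, and $\tau'=\tau$.

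(1) By (2) and Lemma \ref{lem:ps}, the local spaces for index $p^eN'$ are non-zero at all $q\ne p$. Thus $f$ occurs in this index, and Proposition \ref{prop:SZ} gives $\fc\le e$.
\end{proof}

For half-integral $B\in\cX$, let $R(B)$ be the $\ell\times g$ block of $2B$ which pairs $L_0$ with $e_{n+1},\dots,e_m$. Then $B$ is primitive exactly when $R(B)$ has rank $\ell$ modulo $p$. In that case, after a change by $\GL_g(\ZZ_p)$, the upper left block of $B$ of size $n+\ell$ is unimodular. If $\ell=g$, primitive is the same as unimodular.

\begin{lemma}\label{lem:slice}
Let $\ell=g$, let $B\in\cX$ be unimodular, and let $C$ be its upper left block of size $m-1$. Let $z\in L_0\setminus pL_0$ be orthogonal to $e_{n+1},\dots,e_{m-1}$. Then $2C\simeq U_1\oplus(2u)$ with $U_1$ unimodular and $u\equiv Q(z)\pmod{p^{e+1}}$.
\end{lemma}

\begin{proof}
Let $U_1$ be spanned by $U$, a complement of $z$ in $L_0$, and $e_{n+1},\dots,e_{m-1}$. It is unimodular. The pairings of $z$ with $U_1$ are divisible by $p^{e'}$, where $e'=\max(e,1)$. So the projection $z'$ of $z$ to $U_1$ lies in $p^{e'}U_1$, and we can take $u=Q(z)-Q(z')$.
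\end{proof}

\begin{proposition}\label{prop:upper}
If $r(L)>0$, then $\fc\le e$.
\end{proposition}

\begin{proof}
Let $\xi\in\cJ(L,\tau)$ be non-zero at a primitive $B$. If $\ell=g$, a change by $\GL_g(\ZZ_p)$ makes $\ord_pQ(z)=e$ in Lemma \ref{lem:slice}. Apply Lemma \ref{lem:SZ} (1) to $\xi_C$.

If $\ell<g$, then $\xi$ restricts to a non-zero element for a unimodular index of rank $n+\ell<m$. It is therefore enough to show that $s_p(L)=0$ and $\cJ(L,\tau)\ne0$ imply $\fc=0$. For $g=1$ this is Lemma \ref{lem:SZ} (1). For $g\geq2$ we use induction, restricting a non-zero $\xi\in\cJ(L,\tau)$ to an index of rank $n+1$ with $s_p=0$.

If $L$ is not unimodular, then $p=2$, $|\Xi|=2$ and $L$ is maximal. By Proposition \ref{prop:old}, $\xi$ is non-zero at a primitive matrix, which gives a unimodular block of size $n+1$.

If $L$ is unimodular, then $\xi=h\otimes\one_{L^g}$, where $h\in\Pi'$ is an eigenvector of $K$. Suppose that $p|t_{11}$ on the support of $h$. Then $h$ is fixed by $\bn(p^{-1})$ in the corresponding $\SL_2$. This element and $\SL_2(\ZZ_p)$ generate $\SL_2(\QQ_p)$, so $h$ is an eigenvector of that group. Then $t_{11}$ is constant on the support of $h$, which is absurd because the support is open. So $\xi$ has a non-zero restriction to some index $L\oplus(2t_{11})$ with $t_{11}$ a unit.
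\end{proof}

\section{\bf Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:7}

We now construct the new vectors. Assume that $e\geq1$, so that $\ell=s_p(L)=g$. Put
\[2B_1=U\oplus\begin{pmatrix}S_0&1_g\\1_g&0\end{pmatrix},\qquad\delta=D_{B_1}=(-1)^g\det U.\]
The character $\chi_{\epsilon\delta}$ is unramified, with value $\eta_p$ at $p$. We shall twice use the fact that the product of a symmetric and an alternating matrix over $\ZZ/p\ZZ$ has trace zero.

\begin{lemma}\label{lem:orbit}
The unimodular elements of $\cX$ form the single orbit $B_1[A_n(\ZZ_p)]$. The stabilizer of $B_1$ lies in $A_n^1$.
\end{lemma}

\begin{proof}
We may split off $U$ and arrange $R(B)=1_g$. The element $\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$ adds $y+{}^ty+S_0[y]$ to the lower right block of $2B$. By Hensel's lemma this block can be made zero, and we then normalize $R(B)$ again.

If $\left(\begin{smallmatrix}1&y\\0&a\end{smallmatrix}\right)$ fixes $B_1$, then $a=1-S_0y$ and $y+{}^ty=S_0[y]$. So $y$ is alternating modulo $p$, and $\det a\equiv1-\tr S_0y\equiv1\pmod{p^2}$. Since $\det a=\pm1$, it equals $1$.
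\end{proof}

It follows that $r(L)\le1$, and that $r(L)=0$ unless $\delta\in\Omega(\tau)$. If $\delta\in\Omega(\tau)$, we define $\un\in\cK(S,\tau)$ by
\[\un(B_1[a])=\nu(\det a)^{-1}\qquad(a\in A_n(\ZZ_p)),\]
and $\un=0$ off the unimodular matrices. Let $l_p\in\cJ(L,\tau)$ be its average over $G_n(\ZZ_p)$. Since $\langle l_p,\un\rangle=\|l_p\|^2$, we have $l_p\neq0$ if and only if $r(L)=1$. In that case $l_p$ is a non-zero multiple of $\un$ on the unimodular matrices. In Theorem \ref{thm:1}, $l_p$ is formed with $L'$ in place of $L$.

\begin{proposition}\label{prop:new}
If $1\le\fc\le e$ and $\delta\in\Omega(\tau)$, then $r(L)=1$.
\end{proposition}

\begin{proof}
\emph{The case $e\geq2$.} We view $\rho_L^\vee$ as a space of functions $\lambda$ on $\Xi^g$ and define a $P_K$-map
\[v:\rho_L^\vee\to\Pi',\qquad v(\lambda)=\sum_x\lambda(x)\un(x,\cdot).\]
The subgroup $I=p^{-1}L_0/L_0$ of $\Xi$ is isotropic, and $I^\perp=p\Xi$. Let $V\subset\rho_L^\vee$ be the space of functions supported on primitive $x$, and let $V_0\subset V$ consist of those invariant under translation by $I^g$. We show in four steps that $v|_{V_0}$ is non-zero and extends to a $K$-map on $\rho_L^\vee$. Such an extension is an element of $\cJ(L,\tau)$ that does not vanish on primitive matrices.

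(i) \emph{The space $V_0$ is stable under $\bar\cN_K$, and $v|_{V_0}$ commutes with $\bar\cN_K$.} The group $\bar\cN_K$ is generated by the $\GL_g(\ZZ_p)$-conjugates of its elements $\bar n$ in $\SL_2^{(m)}$, so it suffices to treat these. After Fourier transformation in the last entry of $x$, such an $\bar n$ is multiplication by $\psi(cQ)$ with $c\in\ZZ_p$. The transform of $\lambda\in V_0$ is supported on $I^\perp$, where $Q$ is invariant under $I$. Hence $\bar n\lambda$ is invariant under $I^g$ and has the same support as $\lambda$ modulo $I^\perp=p\Xi$. Thus $\bar n\lambda\in V_0$.

Let $\un_C$ be a non-zero slice. By Lemma \ref{lem:slice}, $2C\simeq U_1\oplus(2u)$ with $\ord_pu\geq e\geq\fc$. By Lemma \ref{lem:orbit} for $2C$, the number $-\det U_1$ lies in the square class of $\delta$. So Lemmas \ref{lem:SZ} (2) and \ref{lem:orbit} give a $G_{m-1}(\ZZ_p)$-fixed vector $\zeta_C\in\tau_C$ which equals $\un_C$ wherever $x$ is primitive. Both $\lambda$ and $\bar n\lambda$ are supported on primitive $x$. We may therefore replace each $\un_C$ by $\zeta_C$ in computing $v(\lambda)$ and $v(\bar n\lambda)$. As $\bar n$ acts slice by slice and fixes $\zeta_C$, we get $v(\bar n\lambda)=\bar nv(\lambda)$.

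(ii) \emph{There is an $A\in\mathrm{End}_K(\rho_L^\vee)$ with $\langle v\lambda,v\lambda'\rangle=\langle A\lambda,\lambda'\rangle$ on $V$.} Let $x,x'$ be primitive. The functions $\un(x,\cdot)$ and $\un(x',\cdot)$ have disjoint supports unless $x$ and $x'$ pull $Q$ back to the same form $\ZZ_p^g\to\QQ_p/\ZZ_p$. Since $\Xi$ is non-degenerate, this means that $x'=ux$ for a unique $u\in\mathrm O(\Xi)$. The inner product of the two functions depends only on $u$, because $\GL_g(\ZZ_p)$ is transitive on primitive $x$. So $A$ can be taken in the group algebra of $\mathrm O(\Xi)$, which commutes with $K$.

(iii) \emph{The map $v|_{V_0}$ extends.} The Bruhat decomposition modulo $p$ shows that $K=\bar\cN_KP_K\bar\cN_K$. Let $\gamma=\bar n_1q\bar n_2$ with $q\in P_K$, and let $\lambda,\lambda'\in V_0$. Since $P_K$ preserves $V$, steps (i) and (ii) give
\[\langle\gamma v\lambda,v\lambda'\rangle=\langle v(q\bar n_2\lambda),v(\bar n_1^{-1}\lambda')\rangle=\langle Aq\bar n_2\lambda,\bar n_1^{-1}\lambda'\rangle=\langle A\gamma\lambda,\lambda'\rangle.\]
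Hence $\|\sum\gamma_iv\lambda_i\|^2=\langle A\sum\gamma_i\lambda_i,\sum\gamma_i\lambda_i\rangle$ for $\gamma_i\in K$ and $\lambda_i\in V_0$. So $\sum\gamma_i\lambda_i\mapsto\sum\gamma_iv\lambda_i$ is a well-defined $K$-map on the module generated by $V_0$. We extend it by zero on the orthogonal complement.

(iv) \emph{We have $v(\one_{x+I^g})\ne0$ for $B_1=(x,t)$.} It suffices to show that $\un(B')=1$ whenever $B'=(x+p^{-1}z,t)$ is half-integral, with $z\in L_0^g=\Mat_g(\ZZ_p)$. The lower right block of $2B'$ is $p^{-1}(z+{}^tz)+p^{-2}S_0[z]$, so $z$ is alternating modulo $p$. Therefore
\[\det R(B')=\det(1+p^{-1}S_0z)\equiv1\pmod{p^2}.\]
Write $B'=B_1[a]$ with $a\in A_n(\ZZ_p)$. Then $\det a\equiv\det R(B')\pmod{p^2}$, because $S_0\equiv0\pmod{p^2}$. Also $\det a=\pm1$, because $\det B'=\det B_1$. Thus $\det a=1$, as required.

\emph{The case $e=1$.} Here $\fc=1$, so $\pi_p=\mathrm{St}\otimes\chi_d$ with $\chi_d$ unramified. We exhibit a smooth $G_n$-module $\cR$ of functions on $\cX$ and a $G_n(\ZZ_p)$-fixed $\xi\in\cR$ with $\xi(B_1)=1$. On $\cR$ the group $P\cap G_n$ will act by (\ref{eq:P}), and $G_{m-1}$ will act on each slice through a module of functions containing $\tau_C$.

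This suffices. The actions on $\cR$ and $\cK(S,\tau)$ agree on their intersection, which is a submodule of both. Let $W$ be the finite-dimensional $K$-module spanned by the functions $\xi(x,\cdot)$, and give it an invariant inner product. The function $\un$ is obtained from $\xi$ by discarding the non-primitive $x$. So $\un$ lies in $W\otimes\rho_L\subset\cR$ and is not orthogonal to the fixed vector $\xi$. Hence its average $l_p$ is non-zero.

If $\tau$ is special, let $\cR$ consist of the $\xi_F|_\cX$ with $F\in I_m(\chi_d|\cdot|^{1/2})$. It has the required properties by Lemma \ref{lem:ps} (1), and the spherical vector is non-zero at $B_1$ by (\ref{eq:sieg}).

Otherwise $\tau$ is the odd part of $\omega_\delta$. Choose a character $\beta$ with $\beta(-1)=-1$, and use the Kirillov model $h(\delta z^2)=\beta(z)^{-1}\varphi(z)$. Let $\Sp_m$ act on Schwartz functions $\varphi$ on $\Mat_m$ by the Weil representation of $B_1$. Put
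\[\xi_\varphi(B_1[y])=\beta(\det y)^{-1}\int_{\mathrm O(B_1)}\det(u)\,\varphi(uy)\,du\qquad(y\in\GL_m),\]
and $\xi_\varphi=0$ off this orbit. These functions satisfy (\ref{eq:P}). To compute a slice, fix the first $m-1$ columns $y_1$ of $y$. Write the last column as $y_1x+zy_0$, where $y_0\perp y_1$ and $\det(y_1,y_0)=1$. The map $u\mapsto uy_1$ is proper, so the integral is a Schwartz function of $(x,z)$, and it is odd in $z$. The group $\SL_2^{(m)}$ acts on it by $\omega_C\otimes\omega_{\delta/\Delta_C}$, that is, by $\tau_C$. We let $\cR$ consist of the $\xi_\varphi|_\cX$.

Now let $\varphi$ be the characteristic function of the integral $y$ whose first $n$ columns are those of $1_m$ modulo $p^j$. It is fixed by $G_n(\ZZ_p)$. For large $j$, Lemma \ref{lem:orbit} and compactness show that $\det u=1$ for all $u\in\mathrm O(B_1)$ in its support. Hence $\xi_\varphi(B_1)\ne0$.
\end{proof}

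\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
We return to the global notation. For almost all $p$, the space $\cJ(L,\sigma_p)$ is the spherical line of $I(S/2,\mu)$ with $\mu(p)=\alpha_p$. So the summand of $\sigma$ in Proposition \ref{prop:glob} consists of eigenforms attached to $f$. Conversely, the slices of an eigenform attached to $f$ involve only the principal series $I(\mu)$ at almost all $p$, as in the proof of that proposition. The eigenspace of $f$ is thus $\bigoplus_\sigma\otimes_p\cJ(L,\sigma_p)$, summed over the $\sigma$ attached to $f$.

Let $f$ be as in Theorem \ref{thm:2}. For $p\nmid N_1$, the packet has one element, and the local dimension is given by Lemma \ref{lem:ps} (2).

Let $p|N_1$. An even overlattice of $L_p=U\oplus L_0$ has the form $L'=U\oplus L_0'$. So $\ord_pN_{L'}\le\ord_pN_L$, and if $p|N_{L'}$, then $L'$ has the same $\delta$ as $L_p$. By Lemma \ref{lem:orbit} and Propositions \ref{prop:upper} and \ref{prop:new}, we have $r(L')=1$ if $\ord_pN\le\ord_pN_{L'}$ and $\delta\in\Omega(\sigma_p)$, and $r(L')=0$ otherwise. Proposition \ref{prop:old} then gives the local dimension.

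Thus the eigenspace is zero unless $N_1|N_L$, and at most one $\sigma$ can contribute. This $\sigma$ is the one in Proposition \ref{prop:W} (3), for any $d>0$ such that $\epsilon d$ is a fundamental discriminant prime to $N$ with $\chi_{\epsilon d}(p)=\eta_p$ for all $p|N_1$. If $f|W_N=w_Nf$, the root number of $\pi\otimes\chi_{\epsilon d}$ is
\[(-1)^kw_N\chi_{\epsilon d}(-N)=(-1)^\kappa w_N\eta_L(N_1).\]
So $\sigma$ occurs exactly under the stated sign condition. Multiplying the local dimensions proves Theorem \ref{thm:2}.

In Theorem \ref{thm:1} we have $N=N_1$ for every $f$. For $p|N$, the functions $l_p$ of the overlattices with $\ord_pN\le\ord_pN_{L'}$ are a basis of $\cJ(L,\sigma_p)$, by Proposition \ref{prop:old}. For $p\nmid N$, every even overlattice of $L_p$ extends to a unimodular matrix $B$ of size $m$. Such a $B$ is primitive and has $\tilde F_p(B;\alpha_p)=1$. So the Siegel series of the overlattices are independent by Proposition \ref{prop:old}, and they are a basis by Lemma \ref{lem:ps} (2). The tensor products of these local bases give the forms $\Phi_{L',f}$.
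\end{proof}

\begin{remark}
Let $L$ be maximal in Theorem \ref{thm:1}, so that $N$ is square-free, and let $p|N$. Then $\sigma_p$ is special exactly when $f$ has Atkin--Lehner sign $\eta_p$ at $p$, which is the condition in \cite{Y1}. By Lemma \ref{lem:old} the space $V$ generates $\rho_L^\vee$. So the spherical vector used in the case $e=1$ lies in $\cJ(L,\sigma_p)$, and $l_p$ is a multiple of the Siegel series (\ref{eq:sieg}). For $g=1$ this is the shape of the Fourier expansion found in \cite{Y1}.
\end{remark}

\end{document}
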